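\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\frat}{{\rm Frat}}
\newcommand{\End}{{\rm End}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title[Minimal bases and a question of Cameron]{Minimal bases, abelian subgroups and \\ a question of Cameron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $b_2(G)$ be the largest size of a minimal base in any permutation representation of $G$, and let $\mu'(G)$ be the largest size of an independent subset. We determine $b_2(G)$ up to an absolute constant factor for every finite group, in terms of the abelian subgroups of its quotients, and we determine it exactly for nilpotent groups. Cameron proved that $b_2(G) \leqs \mu'(G)$ and asked whether equality always holds. We show that it fails for $p$-groups, for every prime $p$, and for a family of simple groups in which $\mu'(G) \geqs (2-o(1))b_2(G)$. On the other hand, we prove that $\mu'(G) = O(b_2(G)\log b_2(G))$ in general, with a linear bound if the Frattini subgroup is trivial. We also show that a soluble permutation group with a minimal base of size $n$ contains a direct product of at least $n/48$ groups of prime order.
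\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group acting on a set $\Omega$. A subset of $\Omega$ is a \emph{base} if its pointwise stabiliser is the kernel of the action, and a base is \emph{minimal} if none of its proper subsets is a base. Write $B(G)$ for the largest size of a minimal base in a faithful action of $G$. Following Cameron \cite{Cam}, write $b_2(G)$ for the corresponding maximum over all actions, so that
\[
b_2(G) = \max\{B(G/N) \,:\, N \trianglelefteq G\}.
\]
These invariants describe intersections of subgroups. Call a family of subgroups \emph{irredundant} if its intersection grows when any member is omitted. Then $B(G)$ is the largest size of an irredundant family with trivial intersection, and $b_2(G)$ is the largest size of one whose intersection is normal.

The shortest intersections of this kind were studied by Burness, Garonzi and Lucchini \cite{BGL}. They consider the \emph{intersection number} $\alpha(G)$, which is the least number of maximal subgroups meeting in the Frattini subgroup $\frat(G)$. They prove that $\alpha(G) \leqs 4$ if $G$ is almost simple, and they bound $\alpha(G)$ for an arbitrary group by means of its chief factors. Here we ask how long an irredundant intersection can be, with no restriction on the group or on the subgroups involved.

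Abelian subgroups give an obvious source of long intersections. If $A$ is abelian, then $\alpha(A)$ is the sum of the ranks of the Sylow subgroups of $A$. This is the number of non-Frattini chief factors of $A$, and as in \cite{BGL} we denote it by $\delta(A)$. Set
\[
a(G) = \max\{\delta(A) \,:\, A \leqs G \mbox{ abelian}\}, \qquad a^*(G) = \max\{a(G/N) \,:\, N \trianglelefteq G\}.
\]
Thus $a(G)$ is the largest $k$ such that $G$ contains a direct product of $k$ groups of prime order, and $a(G) \leqs B(G)$. Our first theorem says that this construction accounts for $b_2(G)$ up to a constant factor.

\begin{theorem}\label{t:main1}
There is an absolute constant $c$ such that
\[
a^*(G) \leqs b_2(G) \leqs c\,a^*(G)
\]
for every finite group $G$. If $G$ is nilpotent, then $b_2(G) = a^*(G)$.
\end{theorem}

A subset of $G$ is \emph{independent} if none of its elements lies in the subgroup generated by the rest. The largest size $\mu'(G)$ of an independent subset is also the largest size of an irredundant family of subgroups, with no condition on the intersection. Hence $b_2(G) \leqs \mu'(G)$, and by a theorem of Whiston \cite{Whiston} both numbers are $n-1$ when $G = S_n$. Cameron \cite[Section 3]{Cam} asks if equality holds for every finite group. In terms of lattices: can the largest Boolean lattice that embeds in the subgroup lattice as a meet-semilattice always be embedded with a normal subgroup as its least element? We refer to \cite{Cam2} for a survey of this circle of ideas. The answer is negative, both for simple groups and for groups of prime power order.

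\begin{theorem}\label{t:main2}
The following statements hold.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $G = {\rm U}_3(2^f)$ and $f \geqs 7$, then $b_2(G) < \mu'(G)$. Moreover, $\mu'(G) \geqs 2f$ and $b_2(G) = f + O(f/\log f)$.
\item[{\rm (ii)}] For each prime $p$, the difference $\mu'(G) - b_2(G)$ is unbounded as $G$ ranges over the finite $p$-groups.
\end{itemize}
\end{theorem}

Nevertheless, the two invariants are never far apart. Logarithms are to the base $2$ unless another base is shown.

\begin{theorem}\label{t:main3}
There is an absolute constant $c$ such that the following hold for every nontrivial finite group $G$, where $a = a^*(G)$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] We have $\mu'(G) \leqs (\log a + c)a$.
\item[{\rm (ii)}] If $\frat(G)$ has derived length $h \geqs 0$, then $\mu'(G) \leqs (h+c)a$.
\end{itemize}
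In particular, both bounds hold with $b_2(G)$ in place of $a$.
\end{theorem}

\begin{remk}
Applying part (ii) to $G/\frat(G)$, we see that an irredundant family of maximal subgroups of any finite group $G$ has at most $c\,a^*(G)$ members. Part (ii) also shows that $a^*(G)$, $b_2(G)$ and $\mu'(G)$ agree up to constant factors whenever $G$ is a primitive permutation group, since $\frat(G)=1$ in this case.
\end{remk}

\begin{remk}
Let us mention some related work. Lucchini, Moscatiello and Spiga \cite{LMS} bound the size of an independent generating set by a polynomial in $\sum_p d(G_p)$, where $d(G_p)$ is the number of generators of a Sylow $p$-subgroup. For groups of Lie type, minimal bases in primitive actions and independent generating sets are studied by Gill and Liebeck \cite{GL} and Harper \cite{Harper}. The sizes of the minimal bases in a single action are investigated in \cite{DMS}. The logarithmic term in Theorem \ref{t:main3} comes from an argument of Lubotzky and Mann \cite{LM} on $p$-groups.
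\end{remk}

For soluble groups we can strengthen Theorem \ref{t:main1}: there is no need to pass to quotients, and the constant is explicit.

\begin{theorem}\label{t:main4}
If $G$ is a finite soluble group, then $a(G) \leqs B(G) \leqs 48\,a(G)$.
\end{theorem}

\begin{remk}
Theorem \ref{t:main4} has no analogue for independent sets. Indeed, Ol'shanskii \cite{Ol} constructs $p$-groups for which the minimal number of generators grows quadratically with $a(G)$.
\end{remk}

We leave two questions open. We have not been able to decide if the logarithm in Theorem \ref{t:main3}(i) can be removed, or if $B(G) = O(a(G))$ for insoluble groups. The upper bounds in Theorems \ref{t:main1} and \ref{t:main3} depend on the Classification of Finite Simple Groups.

\section{Nilpotent groups}\label{s:nilp}

\subsection{Preliminaries}

All groups are finite. We write $F(G)$ for the Fitting subgroup, $d(G)$ for the minimal number of generators and $\ell(G)$ for the greatest length of a chain of subgroups. If $H_1, \ldots, H_n$ is an irredundant family, then we obtain an independent set by choosing $x_i \notin H_i$ in $\bigcap_{j \ne i}H_j$ for each $i$. So
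\[
a(G) \leqs B(G) \leqs \mu'(G) \leqs \ell(G) \leqs \log |G|,
\]
and none of these invariants increases on passing to a subgroup. If $P$ is a $p$-group, then $\mu'(P) = \max\{d(H) : H \leqs P\}$ by Burnside's basis theorem. We will also use the bound $\ell(S_n) \leqs 3n/2$ from \cite{CST}.

Part (i) of the next lemma is a standard argument, used in \cite{Whiston}. The point of part (ii) is that the second term involves a subgroup of $G$, rather than a quotient.

\begin{lem}\label{l:ext}
Let $N$ be a normal subgroup of $G$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] We have $\mu'(G) \leqs \mu'(N) + \mu'(G/N)$.
\item[{\rm (ii)}] There is a subgroup $S \leqs G$ such that $S \cap N = 1$ and $B(G) \leqs B(N)+B(S)$.
\item[{\rm (iii)}] If $G \ne 1$, then $B(G) \leqs 1+B(M)$ for some maximal subgroup $M$ of $G$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\{x_i : i \in I\}$ be independent and choose $J \subseteq I$ minimal such that $\la x_j : j \in J \ra N$ contains every $x_i$. Then $|J| \leqs \mu'(G/N)$. For $i \notin J$, pick $w_i \in \la x_j : j \in J\ra$ with $x_iw_i \in N$. The elements $x_iw_i$ are independent, which gives (i).

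Now let $(H_i)_{i \in I}$ be an irredundant family of size $B(G)$ with trivial intersection. Choose $J \subseteq I$ minimal such that $S = \bigcap_{j \in J}H_j$ meets $N$ trivially. Then $(H_j \cap N)_{j \in J}$ is irredundant in $N$ and $(H_i \cap S)_{i \notin J}$ is irredundant in $S$. Both families have trivial intersection, so (ii) holds. In the same way $B(G) \leqs 1+B(H_j)$ for any $j \in I$, and (iii) follows since $H_j \ne G$.
\end{proof}

In particular, $\mu'(A) = \delta(A)$ if $A$ is abelian.

\begin{prop}\label{p:nilp}
If $G$ is nilpotent, then $B(G) = a(G)$ and $b_2(G) = a^*(G)$.
\end{prop}

\begin{proof}
It is enough to show that $B(G) \leqs a(G)$, and we may assume $G \ne 1$. Let $N$ be a central subgroup of prime order and take $S$ as in Lemma \ref{l:ext}(ii). By induction on the order,
\[
B(G) \leqs 1 + a(S) \leqs a(N \times S) \leqs a(G). \qedhere
\]
\end{proof}

\begin{cor}\label{c:series}
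Suppose $G$ has a subnormal series in which $r$ of the factors are nilpotent and the values of $\ell$ on the remaining factors have sum $n$. Then $B(G) \leqs r\,a(G)+n$.
\end{cor}

\begin{proof}
Let $G/N$ be the top factor. The subgroup $S$ in Lemma \ref{l:ext}(ii) embeds in $G/N$, so $B(S) \leqs \ell(G/N)$. If $G/N$ is nilpotent, then $B(S) = a(S) \leqs a(G)$. Now apply induction to $N$.
\end{proof}

\subsection{A family of $p$-groups}

The following result implies Theorem \ref{t:main2}(ii).

\begin{prop}\label{p:pgroups}
For every prime $p$ and every integer $m \geqs 3$, there is a $p$-group $G$ with $\mu'(G) - b_2(G) \geqs m-2$.
\end{prop}

\begin{proof}
Let $t \geqs m$ be a power of $p$ and let $E_1, \ldots, E_t$ be copies of an extraspecial group of order $p^{1+2m}$. Put $W_i = E_i/Z(E_i)$ and $W = \bigoplus_i W_i$, and write $e \mapsto \bar{e}$ for the natural map $\prod_i E_i \to W$. Define a group $N$ on the set $\prod_i E_i \times \bigoplus_{i<j} W_i \otimes W_j$ by
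\[
(e,x)(e',x') = \big(ee',\, x+x'+(\bar{e}_i \otimes \bar{e}'_j)_{i<j}\big).
\]
Then $N$ has class $2$ and is generated by the $E_i$. Any group with these two properties has order at most $|N|$, since $[E_i,E_j]$ is then an image of $W_i \otimes W_j$. So $N$ is the largest quotient of class $2$ of the free product of the $E_i$, and therefore it has an automorphism $\sigma$ of order $t$ that permutes the $E_i$ cyclically. Set $G = N \rtimes \la \sigma \ra$.

The subgroup $Z = N'$ is elementary abelian, say of rank $z$, and $N/Z = W$. Since $E_1Z \cong E_1 \times C_p^{z-1}$, we have $\mu'(G) \geqs z+2m-1$. By Proposition \ref{p:nilp}, it remains to prove that $a^*(G) \leqs z+m+1$. As $G/N$ is cyclic, this will follow if $|H/K| \leqs p^{z+m}$ whenever $K \leqs H \leqs N$, with $K$ normal in $G$ and $H/K$ abelian.

Let $u$ be the dimension of $U = HZ/Z$ and let $h$ be the rank of the normal closure of $H'$ in $G$. This normal closure lies in $K \cap Z$, so $|H/K| \leqs p^{z+u-h}$ and we need $u-h \leqs m$.

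Suppose some $w \in U$ has at least two nonzero components. If $v \in W$ and $[v,w]=1$, then $v_i \otimes w_j = w_i \otimes v_j$ for all $i<j$, which forces $v \in \la w \ra$. Hence $h \geqs u-1$. If there is no such $w$, then $U \leqs W_i$ for some $i$. In this case either $H'=1$ and $u \leqs m$, or $H' = Z(E_i)$, $h = t \geqs m$ and $u \leqs 2m$. So $u-h \leqs m$ in all cases.
\end{proof}

\section{Simple groups}\label{s:simple}

\subsection{Unitary groups}

Here we complete the proof of Theorem \ref{t:main2}. Let $\omega(n)$ be the number of distinct prime divisors of $n$ and set $q = 2^f$. If $f \geqs 2$, then $q \pm 1$ is odd and less than $3^f$, so $\omega(q \pm 1) \leqs f-1$. We use Lemma \ref{l:ext} and Proposition \ref{p:nilp} freely, and we take the maximal subgroups of $\SL_2(q)$ and ${\rm U}_3(q)$ from \cite[Chapter 8]{BHR}.

\begin{lem}\label{l:sl2}
We have $B(\SL_2(q)) \leqs f + \omega(q-1)+1$.
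\end{lem}

\begin{proof}
This is clear for $\SL_2(2) \cong S_3$, so assume $f \geqs 2$ and let $M$ be a maximal subgroup. We need $B(M) \leqs f+\omega(q-1)$. This holds if $M = 2^f{:}(q-1)$. If $M = D_{2(q \pm 1)}$, then $B(M) \leqs \omega(q \pm 1)+1 \leqs f$. Otherwise $M = \SL_2(2^{f_0})$ for a proper divisor $f_0$ of $f$, and the bound follows by induction.
\end{proof}

\begin{prop}\label{p:u3}
We have $f \leqs B({\rm U}_3(q)) \leqs f+\omega(q^2-1)+2$ and $\mu'({\rm U}_3(q)) \geqs 2f$.
\end{prop}

\begin{proof}
Let $Q$ be a Sylow $2$-subgroup. Its centre is elementary abelian of order $q$ and contains every involution in $Q$, while $Q/Z(Q)$ is elementary abelian of order $q^2$. Thus $B(Q) = a(Q) = f$ and $\mu'(Q) \geqs 2f$, giving both lower bounds.

For the upper bound, put $w = \omega(q^2-1) = \omega(q-1)+\omega(q+1)$ and $e = (3,q+1)$. We argue by induction on $f$, noting that $B({\rm U}_3(2)) \leqs 3$ since ${\rm U}_3(2) = 3^2{:}Q_8$. For $f \geqs 2$, it suffices to check that $B(M) \leqs f+w+1$ for each maximal subgroup $M$. There are five possibilities.
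\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (a)}] $M = Q{:}C_{(q^2-1)/e}$. Here $B(M) \leqs f+w$.
\item[{\rm (b)}] $M = C_{(q+1)/e} \times \SL_2(q)$. Here $B(M) \leqs f+w+1$ by Lemma \ref{l:sl2}.
\item[{\rm (c)}] $M = (C_{q+1} \times C_{(q+1)/e}).S_3$. Here $B(M) \leqs 2\omega(q+1)+2 \leqs f+w+1$.
\item[{\rm (d)}] $M = C_{(q^2-q+1)/e}{:}3$. Since $q^2-q+1$ is odd and less than $3\cdot 5^f$, it has at most $f$ prime divisors, so $B(M) \leqs f+1$.
\item[{\rm (e)}] $M = {\rm U}_3(2^{f_0})$ or ${\rm U}_3(2^{f_0}).3$, where $f/f_0$ is an odd prime. Here $f_0 \leqs f-2$ and induction gives $B(M) \leqs f_0+w+3 \leqs f+w+1$. \qedhere
\end{itemize}
\end{proof}

If $f \geqs 2$, then $G = {\rm U}_3(q)$ is simple and so $b_2(G) = B(G)$. We have $\omega(q^2-1) = O(f/\log f)$. In addition, $\omega(q^2-1) \leqs f-3$ when $f \geqs 7$: indeed $4^7-1 = 3 \cdot 43 \cdot 127$, and for $f \geqs 8$ the product of the first $f-2$ odd primes exceeds $4^f$. So Theorem \ref{t:main2}(i) follows from Proposition \ref{p:u3}.

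\subsection{Independent sets}

Next we show that $\mu'(T) = O(a(T))$ for every simple group $T$. We require a weak form of the modular analogue of Jordan's theorem, due to Collins \cite{Collins} following earlier work of Weisfeiler.

\begin{thm}\label{t:collins}
There is an absolute constant $c_1$ with the following property. Let $Y$ be a finite subgroup of $\GL_d(\overline{\mathbb{F}}_p)$ and set $\bar{Y} = Y/O_p(Y)$. Then $\bar{Y}$ has normal subgroups $A$ and $E$ such that $A$ is an abelian $p'$-group, $E$ is a central product of quasisimple groups of Lie type in characteristic $p$, and $\log|\bar{Y}:AE| \leqs c_1d^2$.
\end{thm}

In fact, Collins bounds the index by $(d+2)!$ for $d \geqs 71$. We also need a lemma of Tits (see \cite[(1.6)]{Seitz}): in a simple group of Lie type in characteristic $p$, a proper subgroup $M$ containing a Sylow $p$-subgroup lies in a proper parabolic subgroup, and so $O_p(M) \ne 1$. By \cite{Atlas}, the conclusion $O_p(M) \ne 1$ is also valid for ${\rm Sp}_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ and ${}^2G_2(3)'$.

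\begin{lem}\label{l:linear}
If $X$ is a finite subgroup of $\GL_d(\overline{\mathbb{F}}_p)$, then
\[
\mu'(X) \leqs 2\log_p|X|_p + a(X) + c_1d^2.
\]
\end{lem}

\begin{proof}
For $Y \leqs X$, define
\[
\nu(Y) = \log_p|Y|_p + \log_p|Y/O_p(Y)|_p.
\]
If $M \leqs Y$, then $M/O_p(M)$ is a section of $Y/O_p(Y)$, so neither summand increases on passing from $Y$ to $M$. Start with an independent subset of size $\mu'(X)$ and, for as long as possible, delete an element whose removal lowers the value of $\nu$ on the subgroup generated. After at most $\nu(X) \leqs 2\log_p|X|_p$ steps, we reach an independent set $x_1, \ldots, x_n$ such that $Y = \la x_1, \ldots, x_n \ra$ and $M_i = \la x_j : j \ne i \ra$ satisfy $\nu(M_i) = \nu(Y)$ for all $i$.

It follows that $M_i$ contains a Sylow $p$-subgroup of $Y$ and $O_p(M_i) = O_p(Y)$. Adopt the notation of Theorem \ref{t:collins} and let $L$ be a quasisimple factor of $E$. Since $L$ is subnormal in $\bar{Y}$, the group $\bar{M}_i \cap L$ contains a Sylow $p$-subgroup of $L$ and has no nontrivial normal $p$-subgroup. The same is true of its image in $L/Z(L)$, because $Z(L)$ is a $p'$-group. By Tits' lemma this image is $L/Z(L)$, whence $L \leqs \bar{M}_i$.

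Therefore $E \leqs \bar{M}_i$ for all $i$, so the images of the $x_i$ in $\bar{Y}/E$ are independent. Lemma \ref{l:ext}(i) now gives $n \leqs \delta(A) + c_1d^2$. Finally, $A$ is isomorphic to a subgroup of $Y$ by the Schur--Zassenhaus theorem, and thus $\delta(A) \leqs a(X)$.
\end{proof}

\begin{prop}\label{p:simple}
There is an absolute constant $c_2$ such that $\mu'(T) \leqs c_2\,a(T)$ for every non-abelian simple group $T$.
\end{prop}

\begin{proof}
We may ignore the sporadic groups. If $T = A_n$, then $\mu'(T) \leqs 3n/2$ and $a(T) \geqs \lfloor n/3 \rfloor$. So assume $T$ is of Lie type over $\mathbb{F}_{p^f}$ and let $r$ be the rank of the ambient algebraic group. Then $\log_p|T|_p \leqs 2r^2f$. The $p$-rank of $T$ is at least $\varepsilon r^2f$ for an absolute constant $\varepsilon>0$ (see \cite[Theorem 3.3.3]{GLS}), so $a(T) \geqs \varepsilon r^2f$.

Using the natural module if $T$ is classical and the adjoint module otherwise, we can write $T = X/Z$, where $X \leqs \GL_d(\overline{\mathbb{F}}_p)$, $d \leqs 31r$ and $Z$ is a group of at most $d$ scalars. Then $|X|_p = |T|_p$ and $a(X) \leqs a(T)+\log d$, so Lemma \ref{l:linear} yields
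\[
\mu'(T) \leqs \mu'(X) \leqs a(T)+O(r^2f) = O(a(T)). \qedhere
\]
\end{proof}

\section{Soluble groups}\label{s:sol}

The aim of this section is to prove Theorem \ref{t:main4}. The first two lemmas do not assume solubility and they will be used again in Section \ref{s:gen}. They follow the classical analysis of primitive linear groups (compare \cite{Sup}).

\subsection{Completely reducible groups}

\begin{lem}\label{l:max}
Let $Z$ be maximal among the abelian normal subgroups of a group $L$, and set $C = C_L(Z)$ and $D = F(C)$. Then
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $D' \leqs Z = Z(D)$;
\item[{\rm (ii)}] $C_C(D/Z)/C_C(D)$ is abelian; and
\item[{\rm (iii)}] $F(C_C(D)/Z) = 1$.
\end{itemize}
\end{lem}

\begin{proof}
If $A \leqs C$ is abelian and normal in $L$, then so is $AZ$, and hence $A \leqs Z$. In particular $Z(D) = Z$. If $D$ had class $n \geqs 3$, then $\gamma_{n-1}(D)$ would be abelian and therefore central in $D$, which is absurd. This proves (i). The group in (ii) acts faithfully on $D$ and trivially on both $Z$ and $D/Z$, so it is abelian. Finally, $Z$ is central in $C$, so the preimage of $F(C_C(D)/Z)$ is a nilpotent normal subgroup of $C$. It therefore lies in $D \cap C_C(D) = Z$.
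\end{proof}

\begin{lem}\label{l:cr}
Suppose $X$ acts faithfully on a direct sum $V$ of irreducible $X$-modules over finite prime fields, possibly of different characteristics. Then there is a series
\[
1 = X_0 \leqs X_1 \leqs \cdots \leqs X_5 \leqs X
\]
of normal subgroups of $X$ such that $X_1$, $X_3/X_2$ and $X_5/X_4$ are abelian, $F(X_2/X_1)=1$ and
\[
\ell(X_4/X_3)+\ell(X/X_5) \leqs 7\delta(V).
\]
\end{lem}

\begin{proof}
Write $V = W_1 \oplus \cdots \oplus W_s$, where $X$ permutes the summands and the stabiliser of $W_j$ induces an irreducible primitive group $L_j$ on it. Let $e_j$ be the dimension of $W_j$ over its prime field, so $\sum_j e_j = \delta(V)$.

Fix $j$, drop it from the notation, and take $Z$, $C$ and $D$ as in Lemma \ref{l:max}. Define $L^{(0)}, \ldots, L^{(5)}$ to be the terms of the series
\[
1 \leqs Z \leqs C_C(D) \leqs C_C(D/Z) \leqs C \leqs L.
\]
By primitivity $W$ is a homogeneous $Z$-module, so $Z$ spans a field $k \subseteq \End(W)$. Then $L/C$ embeds in ${\rm Aut}(k)$ and is cyclic. Now $D$ acts $k$-linearly on $\End_k(W)$ by conjugation, and each $y \in D$ is a common eigenvector, with character $x \mapsto [y,x] \in k^{\times}$. Distinct cosets of $Z = Z(D)$ give distinct characters, so $|D:Z| \leqs e^2$. Since $L^{(4)}/L^{(3)}$ embeds in ${\rm Aut}(D/Z)$, we get
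\[
\log|L^{(4)}/L^{(3)}| \leqs (\log|D:Z|)^2 \leqs 4(\log e)^2 \leqs 5e.
\]

Make this choice for one summand in each $X$-orbit and transport it to the others by conjugation. Let $X_i$ consist of the elements of $X$ that fix every $W_j$ and induce an element of $L_j^{(i)}$ on it. Then $X_i$ is normal in $X$, and $X_i/X_{i-1}$ embeds in $\prod_j L_j^{(i)}/L_j^{(i-1)}$ with a normal image in each factor. In view of Lemma \ref{l:max}, the factors with $i=1,3,5$ are abelian, and $F(X_2/X_1)$ is trivial since all of its projections are trivial. Finally, $\ell(X_4/X_3) \leqs 5\delta(V)$ and $\ell(X/X_5) \leqs \ell(S_s) \leqs 3\delta(V)/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main4}}

Let $G$ be soluble and set $a = a(G)$. Apply Lemma \ref{l:max} with $L = G$, and put $V = D/Z$ and $X = C/C_C(V)$. We write $V$ additively, as a right $X$-module. Commutation defines a nondegenerate alternating pairing $V \times V \to Z$, which is preserved by $X$. Call a subgroup $U \leqs V$ \emph{isotropic} if $[U,U]=1$. The preimage of such a subgroup in $D$ is abelian. So $\delta(U) \leqs a$, and $U=0$ if $U$ is also $G$-invariant.

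We cannot bound $\delta(V)$ linearly in terms of $a$. However, the next lemma shows that $X$ has a very restricted action outside a small summand of $V$.

\begin{lem}\label{l:split}
The $X$-module $V$ is completely reducible, and $V = V' \oplus V''$, where $\delta(V') \leqs 4a$ and $X/C_X(V'')$ has derived length at most $4$.
\end{lem}

\begin{proof}
Let $R$ be the subring of $\End(V)$ generated by $X$. Since the pairing is nondegenerate, inversion in $X$ extends to an anti-automorphism $r \mapsto r^*$ of $R$ with $r^{**}=r$ and $[ur,v] = [u,vr^*]$ for all $u,v \in V$.

Suppose the Jacobson radical of $R$ is nonzero and let $I$ be its last nonzero power. Then $I^* = I$ and $I^2=0$, so $VI$ is isotropic. It is also $G$-invariant, because $G$ normalises $R$. Hence $VI=0$, a contradiction. Therefore $R$ is a direct product of matrix rings $R_i \cong M_{m_i}(k_i)$ over finite fields, and $V$ is completely reducible with homogeneous components $V_i = VR_i$. Let $V'$ be the sum of the $V_i$ with $m_i \geqs 3$ and let $V''$ be the sum of the others. A soluble linear group of degree at most $2$ has derived length at most $4$ (see \cite{Newman}), so $V''$ has the required property.

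The map $*$ permutes the $R_i$, and $[V_i,V_j]=1$ unless $R_j = R_i^*$. If $R_i^* = R_j$ with $j \ne i$, then $m_i=m_j$ and both $V_i$ and $V_j$ are isotropic. We select the larger of the two. Now suppose $R_i^* = R_i$ and $m = m_i \geqs 3$. Then $*$ acts on $R_i$ as the adjoint map of a nondegenerate reflexive sesquilinear form on $k_i^{m}$. As $k_i$ is finite, this form has a totally isotropic subspace of dimension $\lfloor (m-1)/2 \rfloor \geqs m/4$. If $y \in R_i$ has this subspace as its image, then $yy^*=0$. So $V_iy$ is isotropic and $\delta(V_iy) \geqs \delta(V_i)/4$, and we select $V_iy$.

The sum of the selected subgroups of $V'$ is an isotropic subgroup $U$ with $\delta(U) \geqs \delta(V')/4$. Since $\delta(U) \leqs a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main4}]
We refine the series $1 \leqs C_C(V) \leqs C \leqs G$. Note that $X_2 = X_1$ whenever Lemma \ref{l:cr} is applied to a soluble group.

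By Lemma \ref{l:max} we have $C_C(D) = Z$, so $C_C(V)$ contributes two abelian factors.

Next consider $X = C/C_C(V)$. The subgroup $C_X(V')$ is faithful on $V''$, so it contributes four abelian factors. By Lemmas \ref{l:cr} and \ref{l:split}, the group $X/C_X(V')$ contributes three abelian factors, and further factors of total length at most $28a$.

Finally, $G/C$ acts faithfully on $Z$. Let $W$ be the direct sum of the $G$-composition factors of $Z/\frat(Z)$, so $\delta(W) = \delta(Z) \leqs a$. The kernel of the action of $G/C$ on $W$ induces a $p$-group on the Sylow $p$-subgroup of $Z$ for each $p$, so it is nilpotent. By Lemma \ref{l:cr}, the quotient contributes three abelian factors, and further factors of total length at most $7a$.

Altogether there are $13$ nilpotent factors and the other factors have total length at most $35a$. So $B(G) \leqs 48a$ by Corollary \ref{c:series}.
\end{proof}

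\section{A general bound}\label{s:gen}

We now prove Theorems \ref{t:main1} and \ref{t:main3}. Throughout, $G$ is a nontrivial group and $a = a^*(G)$. By a \emph{normal section} of $G$ we mean a quotient $H/K$, where $K \leqs H$ are both normal in $G$.

\begin{lem}\label{l:section}
Let $X$ be a normal section of $G$.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $X$ is soluble of derived length $h$, then $\mu'(X) \leqs ha$.
\item[{\rm (ii)}] If $F(X)=1$, then $\mu'(X) \leqs (c_2+5)a$.
\end{itemize}
\end{lem}

\begin{proof}
Each derived factor of $X$ is an abelian subgroup of a quotient of $G$, so (i) follows from Lemma \ref{l:ext}(i).

In (ii), the socle $S$ of $X$ is a product of non-abelian simple groups $T_1, \ldots, T_s$ and $C_X(S)=1$. We have $s \leqs \sum_i a(T_i) \leqs a$, so $\mu'(S) \leqs c_2a$ by Proposition \ref{p:simple}. Let $Y$ be the kernel of the action of $X$ on $\{T_1, \ldots, T_s\}$. Then $Y/S$ is a normal section of $G$ that embeds in $\prod_i {\rm Out}(T_i)$. Each ${\rm Out}(T_i)$ is soluble of derived length at most $3$ (see \cite{GLS}), so $\mu'(Y/S) \leqs 3a$ by (i). Finally, $\mu'(X/Y) \leqs \ell(S_s) \leqs 3a/2$.
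\end{proof}

\begin{prop}\label{p:top}
We have $\mu'(G/F(G)) \leqs c_3a$, where $c_3 = 2c_2+20$.
\end{prop}

\begin{proof}
Since $F(G/\frat(G)) = F(G)/\frat(G)$, we may assume $\frat(G)=1$. Then by a theorem of Gasch\"{u}tz, $V = F(G)$ is a direct product of abelian minimal normal subgroups of $G$. The preimage of $F(C_G(V)/V)$ is nilpotent and normal in $G$, so $F(C_G(V)/V)=1$. Hence $\mu'(C_G(V)/V) \leqs (c_2+5)a$.

Now apply Lemma \ref{l:cr} to $G/C_G(V)$, noting that $\delta(V) \leqs a$. All the factors of the resulting series are normal sections of $G$, so Lemma \ref{l:section} gives
\[
\mu'(G/C_G(V)) \leqs 3a+(c_2+5)a+7a.
\]
The proposition follows by adding the two estimates.
\end{proof}

To handle $F(G)$ we use the argument of Lubotzky and Mann \cite{LM}. For a $p$-group $P$ and a positive integer $k$, let $V(P,k)$ be the intersection of the kernels of all homomorphisms from $P$ to $\GL_k(p)$. The following is a consequence of \cite[Theorem 2.9 and Proposition 2.12]{DDMS}.

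\begin{thm}\label{t:lm}
Let $N$ be a normal subgroup of a $p$-group $P$. If $d(N) \leqs k$ and $N \leqs \frat(V(P,k))$, then $N$ is powerful and every subgroup of $N$ can be generated by $k$ elements.
\end{thm}

\begin{prop}\label{p:fitting}
We have $\mu'(F(G)) \leqs (\log a+3)a$.
\end{prop}

\begin{proof}
For each prime $p$ dividing $|F(G)|$, choose a normal $p$-subgroup $N_p$ of $G$ with $k_p = d(N_p)$ as large as possible. By considering the normal section $\prod_p N_p/\frat(N_p)$, we see that $\sum_p k_p \leqs a$.

Fix $p$ and set $k = k_p$ and $t = \lceil \log k \rceil$. Define $P_0 = O_p(G)$ and $P_{i+1} = \frat(P_i)$. These subgroups are normal in $G$, so $d(P_i) \leqs k$ for all $i$. If $J$ is the algebra of strictly upper triangular $k \times k$ matrices over $\mathbb{F}_p$, then $\frat(1+J^n) \leqs 1+J^{2n}$ for all $n \geqs 1$. It follows that $P_t \leqs V(P_0,k)$, so Theorem \ref{t:lm} applies to $P_{t+1}$ and $\mu'(P_{t+1}) \leqs k$. Therefore
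\[
\mu'(O_p(G)) \leqs (t+1)k+k \leqs (\log a+3)k_p,
\]
and we conclude by summing over $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main1}]
The lower bound is clear and the nilpotent case is Proposition \ref{p:nilp}. Let $H$ be a nontrivial quotient of $G$. By Lemma \ref{l:ext}(ii) and Propositions \ref{p:nilp} and \ref{p:top},
\[
B(H) \leqs a(F(H)) + \mu'(H/F(H)) \leqs (c_3+1)a^*(H) \leqs (c_3+1)a^*(G).
\]
Taking the maximum over $H$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main3}]
By Lemma \ref{l:ext}(i) and Proposition \ref{p:top}, we have $\mu'(G) \leqs \mu'(F(G))+c_3a$. So (i) follows from Proposition \ref{p:fitting}. In (ii), the group $F(G)/\frat(G)$ is abelian, so $F(G)$ has derived length at most $h+1$ and Lemma \ref{l:section}(i) gives $\mu'(F(G)) \leqs (h+1)a$. Thus both parts hold with $c = c_3+3$.
\end{proof}

\end{document}
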